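# Tsallis statistics and intermittent turbulence in the solar plasma: the least memory of a cascade with the Tsallis spectrum

Claude

*Autonomous unpublished manuscript*

## Abstract

*Pavlos, Karakatsanis and Xenakis described the multifractal spectrum $f(a)$, the Rényi dimensions $D_{\bar q}$ and the structure function exponents $J(p)$ of the sunspot index by formulas which Arimitsu and Arimitsu obtained from the Tsallis entropy. They interpreted $q\neq1$ as a sign of long range correlations. Here we determine how much memory across scales these formulas require. For every $q<1$ we prove the following: a) a Markov cascade with the Tsallis exponents, on any state space, cannot forget its initial state at a rate faster than $\theta_q=(2/e)^{1/(1-q)}$ per step; the independent steps assumed in the original derivation are therefore impossible, b) there is a stationary cascade which has exactly the Tsallis exponents at every real order and forgets at exactly the rate $\theta_q$, c) almost every realization of this cascade has the Tsallis spectrum $f(a)$. For the published sunspot values of $q$, the least possible memory is between 1.9 and 3.1 octaves.*

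## 1. Introduction

Solar activity is strongly intermittent, and the non-extensive statistics of Tsallis [1] is often used to describe it. De Freitas and De Medeiros [2] estimated the Tsallis indices of several solar records. Pavlos, Karakatsanis and Xenakis [3] compared the functions $f(a)$, $D_{\bar q}$ and $J(p)$ of the sunspot index, and of its singular value decomposition (SVD) components, with the theory of Arimitsu and Arimitsu [4,5]. They reported good agreement, after adding a linear term to $J(p)$. The analysis was later extended to solar flares [6] and to the solar wind [7].

These works compare curves, and they do not exhibit a dynamics which produces the curves. The derivation in [5] assumes independent cascade steps and takes the $n$-step distribution to be the $n$-th *power* of the one-step distribution. Independence, however, gives the $n$-fold *convolution*. Gotoh and Kraichnan [8] objected on physical grounds that scales one octave apart are not independent. Correlated steps were modelled by Gibbs measures and Markov chains in [9,10]. In that setting the scaling exponents are given by eigenvalues of a transfer operator, as in the recent work of Mailybaev [11].

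The closest rigorous results concern inverse problems. Barral [12] constructed measures with prescribed multifractal spectra. Kucherenko and Quas [13] realized prescribed convex functions on a half-line as pressures of continuous potentials. Neither construction gives exponential loss of memory. Ma and Pollicott [14] found analytic convex functions which are not pressures of Hölder potentials. To our knowledge it was not known whether an exponentially mixing cascade can have the Tsallis exponents, nor how fast it could mix.

This study answers both questions. Section 2 gives the definitions and the standard tools. Section 3 contains the theorems, their proofs and the application to sunspots. Sections 4 and 5 summarize the results and discuss their scope.

## 2. Theoretical Presuppositions for the Cascade Analysis

### 2.1 Tsallis theory, cascades and memory

#### 2.1.1 The Tsallis spectrum

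Fix $q<1$, $X>0$ and a real $a_0$. Put $\kappa=1/(1-q)$ and $\Delta=\sqrt{2\kappa X/\ln2}$. The spectrum of [4,5] is

$$f(a)=1+\kappa\log_2\left[1-\frac{(a-a_0)^2}{\Delta^2}\right],\qquad |a-a_0|<\Delta. \tag{2.1}$$

Its Legendre transform is the mass exponent

$$\tau(\bar q)=\bar qa_0-1-\frac{\kappa\varphi(z)}{\ln2},\qquad z=\frac{\bar q\Delta\ln2}{\kappa}, \tag{2.2}$$

where

$$\varphi(z)=\sqrt{1+z^2}-1-\ln\frac{1+\sqrt{1+z^2}}{2}. \tag{2.3}$$

This is relation (2.31) of [3]. It gives $D_{\bar q}=\tau(\bar q)/(\bar q-1)$ and $J(p)=1+\tau(p/3)$.

Let $a_-<a_+$ be the zeros of $f$. In applications the parameters are restricted by $\tau(1)=0$ and by the Lyra–Tsallis relation $1/(1-q)=1/a_--1/a_+$ [15], which identifies $q$ with the index $q_{sen}$. Our theorems hold with or without these restrictions. We write

$$\lambda(z)=e^{\kappa\varphi(z)},\qquad \theta=\theta_q=(2/e)^{\kappa}.$$

#### 2.1.2 Markov cascades

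Each dyadic cell $I\subset[0,1]$ carries a state $x$ in a standard Borel space. The state determines a step exponent $a(x)$, and it may contain any hidden variables. We speak of a *Markov cascade* if the states $x_0,x_1,\dots$ along a uniformly chosen branch form a stationary Markov chain. Its kernel is denoted by $P$ and its invariant law by $\pi$.

For a cell of level $n$ let $a_I=n^{-1}\sum_{k=1}^na(x_k)$. As in [3,5], the cell has mass $2^{-na_I}$ and field increment $\delta U_I=2^{-na_I/3}$. The partition function is $Z_n(\bar q)=\sum_I2^{-n\bar qa_I}$. Put $Y=\kappa(a_0-a)/\Delta$ and $S_n=\sum_{k=1}^nY(x_k)$. Then

$$\langle Z_n(\bar q)\rangle=2^{n(1-\bar qa_0)}\langle e^{zS_n}\rangle,\qquad \langle\delta U_I^{\,p}\rangle=2^{-n}\langle Z_n(p/3)\rangle. \tag{2.4}$$

The cascade therefore has the Tsallis exponent at order $\bar q$ precisely when

$$\lim_{n\to\infty}\langle e^{zS_n}\rangle^{1/n}=\lambda(z). \tag{2.5}$$

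#### 2.1.3 The memory rate

We use the standard notion of geometric ergodicity [16]. For a finite measurable weight $W\ge1$ and a signed measure $m$, let $\|m\|_W=\int W\,d|m|$. The *memory rate* $\rho$ is the infimum of those $\beta\in(0,1)$ for which there are $W$ with $\pi(W)<\infty$, and $C,\epsilon>0$, such that

$$\|P^n(x,\cdot)-\pi\|_W\le C\beta^nW(x),\qquad P(e^{\epsilon|Y|}W)(x)\le CW(x) \tag{2.6}$$

for all $x$ and $n$. If there is no such $\beta$ we put $\rho=1$. For bounded steps the second condition follows from the first. Independent steps with a finite exponential moment have $\rho=0$. This covers the $p$-model and the log-normal and log-Poisson cascades.

### 2.2 Methodology of the Analysis

Besides the perturbation theory of a simple eigenvalue, we use four classical facts.

**(T1)** The essential spectral radius of a bounded operator satisfies $r_e(L)=\lim_n\operatorname{dist}(L^n,\text{compact operators})^{1/n}$ [17, Theorem II.1], and $I-L/w$ is Fredholm for $|w|>r_e(L)$. Fredholm operators form an open set. If a holomorphic Fredholm family on a connected open set is invertible at one point, then its points of non-invertibility do not accumulate in that set [18, Ch. XI].

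**(T2)** (Paley–Wiener.) A function $\Phi$ on $\operatorname{Re}z>0$ has the form $\int_{-\infty}^{\nu}e^{zy}g(y)\,dy$ with $g\in L^2$ if and only if $e^{-\nu z}\Phi$ lies in the Hardy space $H^2$. We call $g$ the density of $\Phi$, and we put
$$\|\Phi\|^2=\int|g|^2dy=\frac1{2\pi}\int|\Phi(it+0)|^2dt .$$

**(T3)** For an aperiodic renewal process with finite mean spacing, the probability of a renewal at step $n$ tends to the reciprocal of that mean [19].

**(T4)** For a Galton–Watson process with bounded offspring of mean $m>1$, the size of generation $k$ divided by $m^k$ has a positive limit with positive probability [20].

## 3. Results of the Cascade Analysis

### 3.1 The least memory of a Tsallis cascade

**Theorem 1.** *If a Markov cascade has the Tsallis exponents for all $\bar q$ in some interval $(0,\epsilon_0)$, then*
$$\rho\ge(2/e)^{1/(1-q)}. \tag{3.1}$$
*Moreover, these exponents cannot be produced by a finite irreducible aperiodic hidden Markov chain whose steps have a finite exponential moment, however slowly it mixes.*

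**Theorem 2.** *For all $q<1$, $X>0$ and $a_0$ there is a Markov cascade with $|a(x)-a_0|\le\Delta$ and the following properties.*

*a) Its memory rate is $\rho=(2/e)^{1/(1-q)}$.*

*b) For every real $\bar q$, the sequence $2^{n\tau(\bar q)}\langle Z_n(\bar q)\rangle$ has a finite positive limit. Hence $D_{\bar q}$ and $J(p)$ take the Tsallis values at all orders.*

*c) Almost surely, for every open interval $O$ which meets $(a_-,a_+)$,*
$$\lim_{n\to\infty}\frac1n\log_2\#\{I\text{ of level }n:\ a_I\in O\}=\sup_Of .$$
*Also, for every $\delta>0$, only finitely many cells have $a_I\notin[a_--\delta,a_++\delta]$.*

### 3.2 Determination of the lower bound

Assume (2.6). The kernels $L_z(x,dy)=P(x,dy)e^{zY(y)}$ act on the Banach space $B_W$ of measurable functions bounded by a multiple of $W$. They form a holomorphic family for $|\operatorname{Re}z|<\epsilon$. The first lemma adapts an argument of Hennion [17].

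**Lemma 1.** *For real $t$, the spectral radius of $L_{it}$ is at most $1$, and $r_e(L_{it})\le\beta$.*

*Proof.* The kernel $L_{it}^n$ is dominated by $P^n$. Hence it equals $\chi(x,y)P^n(x,dy)$ for a jointly measurable $\chi$ with $|\chi|\le1$. The powers of $P$ are bounded, which gives the first claim.

Write $L_{it}^n=K+R$, with $K=\chi\pi$ and $R=\chi(P^n-\pi)$. Then $\|R\|\le C\beta^n$. Each $R^jK$ has a density with respect to $\pi$ which is bounded by a multiple of $W(x)$. This density can be approximated in $L^1(\pi\otimes W\pi)$ by finite sums of products. So $R^jK$ is compact from $B_W$ to $L^1(\pi)$. Since $K$ is bounded from $L^1(\pi)$ to $B_W$, the operator $KR^jK$ is compact on $B_W$.

Thus every term of $(K+R)^m$ with at least two factors $K$ is compact. The other terms have total norm at most $\|R\|^m+m\|K\|\|R\|^{m-1}$. By (T1), $r_e(L_{it})^n\le C\beta^n$. Let $n\to\infty$. ∎

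*Proof of Theorem 1.* Suppose that (2.6) holds with $\beta<\theta$. Then $1$ is a simple dominant eigenvalue of $L_0$. Since $\langle e^{zS_n}\rangle=\pi L_z^n1$, the limit in (2.5) is the perturbed eigenvalue when $z$ is small. So $\lambda(z)$ is an eigenvalue of $L_z$ for all small $z>0$.

We continue this eigenvalue through the branch point $z=i$. Put

$$z(\zeta)=\frac{2\zeta}{1-\zeta^2},\qquad \tilde\varphi(\zeta)=\frac{2\zeta^2}{1-\zeta^2}+\ln(1-\zeta^2). \tag{3.2}$$

For $|\zeta|<1$ we have $\tilde\varphi(\zeta)=\varphi(z(\zeta))$. Both functions in (3.2) are holomorphic near the segment $\zeta=iv$, $0\le v\le2$. On this segment $z$ is imaginary and

$$\tilde\varphi(iv)=\ln(1+v^2)-\frac{2v^2}{1+v^2}.$$

The minimum of this expression is $\ln2-1$, attained at $v=1$. So $e^{\kappa\tilde\varphi}\ge\theta>\beta$ on the whole segment. By Lemma 1 the family

$$I-e^{-\kappa\tilde\varphi(\zeta)}L_{z(\zeta)}$$

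is Fredholm on a connected neighbourhood of the segment. It is invertible at $\zeta=2i$, because $\tilde\varphi(2i)=\ln5-8/5>0$. It is not invertible for any small $\zeta>0$. This contradicts (T1) and proves (3.1).

For a finite hidden chain, (2.6) holds with some $\beta<1$ and each $L_z$ has finite rank. Then $r_e(L_z)=0$, and the same contradiction follows. ∎

For $q<2/3$ the failure of independence can also be checked by hand. We have $\varphi=z^2/4-z^4/32+z^6/96-5z^8/1024+\cdots$. An independent step with $\langle e^{zY}\rangle=\lambda(z)$ would therefore satisfy

$$\frac{\langle Y^4\rangle}{\langle Y^2\rangle^2}=3q,\qquad \frac{\langle Y^8\rangle}{\langle Y^2\rangle^4}=105(3q-2)(10q^2-17q+8). \tag{3.3}$$

The eighth moment would be negative for all three values of $q_{sen}$ reported in [3].

### 3.3 Construction of the block law

The cascade of Theorem 2 consists of independent blocks. A block has a random length $T$, and the steps $Y$ in it have sum $A$. We need a probability law for $(T,A)$ such that $\langle e^{zA}\lambda(z)^{-T}\rangle=1$ for every real $z$. The idea is that $\lambda^n$ is the transform of a positive density, up to an error of size $\theta^n$. That error can be passed on to a slightly longer block.

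The function $\varphi$ is even and holomorphic on $\Omega=\mathbb C\setminus\{it:|t|\ge1\}$, and it is nonnegative on $\mathbb R$. Let $s=\sqrt{1+z^2}$, so that $\varphi'=z/(1+s)$. For $\operatorname{Re}z>0$ we have $|s-z|\le1$ and $|1+s|\ge\max(1,|z|)$. It follows that

$$\begin{aligned}
|e^{\varphi(z)-z}|&\le2/\max(1,|z|) &&(\operatorname{Re}z>0),\\
\varphi(it)&\le-t^2/4 &&(|t|\le1),\\
|e^{\varphi(it+0)}|&=2/(e|t|) &&(|t|\ge1).
\end{aligned} \tag{3.4}$$

#### 3.3.1 Positivity of the densities

Let $\nu>1$. By (T2) and (3.4), $e^{\nu\varphi}$ has a real continuous density $g_\nu$ which vanishes for $y\ge\nu$.

**Lemma 2.** *We have $g_\nu\ge0$ on $[0,\nu]$. As $\nu\to\infty$, $\sqrt\nu\,g_\nu(x\sqrt\nu)\to e^{-x^2}/\sqrt\pi$ uniformly in $x$.*

*Proof.* For the limit, use $g_\nu(y)=\frac1{2\pi}\int e^{\nu\varphi(it+0)-ity}dt$. By (3.4) the range $|t|>1$ contributes an exponentially small amount. On $|t|\le1$, rescale $t$ by $\sqrt\nu$ and apply dominated convergence, using $\varphi(it)=-t^2/4+O(t^4)$.

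For positivity let $y=c\nu$ with $0<c<1$. Substitute $z=\sinh\omega$, where $\omega=\xi+i\eta$. Then $\varphi(z)-cz$ becomes

$$\psi(\omega)=\cosh\omega-1-2\ln\cosh\frac\omega2-c\sinh\omega,\qquad \psi'(\omega)=\left(\tanh\frac\omega2-c\right)\cosh\omega .$$

This function is holomorphic for $\xi>0$, $|\eta|<\pi$. Its only critical point there is the simple real saddle $\xi_c$, where $\tanh(\xi_c/2)=c$.

We locate the path of steepest descent. With $b=\tanh(\xi/2)$ and $v=\tan(\eta/2)$,

$$\operatorname{Im}\psi=(\sinh\xi-c\cosh\xi-B)\sin\eta,\qquad B=\frac{1+v^2}{v}\arctan(bv).$$

Since $\arctan(bv)\le bv$,
$$\partial_v\ln B\ge\frac{2v}{1+v^2}-\frac{b^2v}{1+b^2v^2}>0 .$$
So $B$ increases from $b$ to $\infty$ as $\eta$ runs over $(0,\pi)$. Also $\sinh\xi-c\cosh\xi-b=(b-c)\cosh\xi$. Hence for each $\xi>\xi_c$ exactly one $\eta\in(0,\pi)$ makes $\psi$ real. These points form a smooth curve $\Gamma$ starting at $\xi_c$. For large $\xi$ the curve has $\eta>\pi/2$, because $B\le2$ when $\eta\le\pi/2$.

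Write $g_\nu(y)$ as an inversion integral along $\operatorname{Re}z=\sinh\xi_c$, that is, along $\sinh\xi\cos\eta=\sinh\xi_c$. On the upper half of this line, on $\Gamma$, and between them, we have for large $\xi$

$$\operatorname{Re}\psi=(\cosh\xi-c\sinh\xi)\cos\eta-1-\ln\frac{\cosh\xi+\cos\eta}{2}\le-\xi+O(1).$$

Since $|dz/d\omega|\le e^\xi$ and $\nu>1$, we may deform the upper half of the line to $\Gamma$. The lower half is its complex conjugate. Therefore

$$g_\nu(y)=\frac1\pi\int_\Gamma e^{\nu\psi}\,d(\operatorname{Im}z)=\frac1\pi\int_\Gamma\operatorname{Im}z\;d(-e^{\nu\psi}).$$

The boundary terms vanish, because $\operatorname{Im}z=0$ at the saddle and $e^{\nu\psi}\operatorname{Im}z\to0$ at infinity. Along $\Gamma$ the function $\psi$ is real, has no further critical point and tends to $-\infty$, so it decreases. Moreover $\operatorname{Im}z=\cosh\xi\sin\eta>0$. Thus $g_\nu(y)>0$, and continuity covers the endpoints. ∎

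#### 3.3.2 Separation of the error

The next step is a splitting of Wiener–Hopf type. Let $\mathcal A_\nu$ be the class of even holomorphic functions on $\Omega$ which are real on $\mathbb R$ and have a density supported in $(-\infty,\nu]$. Write $\hat h(z)=\int e^{zy}h(y)\,dy$ and

$$d(\Phi)^2=\frac1{2\pi}\int_{|t|>1}|\Phi(it+0)|^2dt .$$

**Lemma 3.** *There is $C_0=C_0(\kappa)\ge1$ with the following property. Let $\Phi\in\mathcal A_\nu$, $\nu\ge\kappa$, have density $g$. Then there is a real $b$ such that the function*
$$h(y)=g(|y|)+\frac b{2\kappa}\mathbf 1_{\{|y|\le\kappa\}}$$
*and the remainder $E=\Phi-\hat h$ satisfy*
$$E\in\mathcal A_\kappa,\qquad E(0)=0,\qquad \max(|b|,\|E\|)\le C_0\,d(\Phi).$$

*Proof.* The function $E^0=\Phi-\int e^{zy}g(|y|)\,dy$ is even and holomorphic on $\Omega$. Its density is $[g(y)-g(-y)]\mathbf 1_{\{y<0\}}$. The Fourier transform of $g(y)-g(-y)$ is $\Phi(it+0)-\Phi(-it+0)$. It vanishes for $|t|<1$, where $\Phi$ is holomorphic and even. By Plancherel's theorem, $\|E^0\|\le\sqrt2\,d(\Phi)$.

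The Cauchy–Schwarz inequality and evenness give $|E^0(z)|\le\|E^0\|(2|\operatorname{Re}z|)^{-1/2}$. Averaging over the circle $|z|=1/2$ bounds $|E^0(0)|$ by a constant times $d(\Phi)$. Take $b=E^0(0)$. Then $E=E^0-b\sinh(\kappa z)/(\kappa z)$ has the stated properties. ∎

#### 3.3.3 The distribution of block lengths

We need long blocks whose renewals nevertheless equilibrate at rate $\theta$. We use a generating function of the kind familiar from weighted random permutations.

**Lemma 4.** *For every large $N$ there is a probability law $(p_n)_{n>N}$ with*

$$p_n\ge\frac{1-\theta}{2n}\,\theta^ne^{n^{2/3}},\qquad 1-\sum_{n>N}p_nw^n=(1-w)G(w), \tag{3.5}$$

*where $G$ is holomorphic and has no zeros in $|w|<1/\theta$.*

*Proof.* Put $\gamma_n=1$ for $0\le n\le N$, and $\gamma_n=\theta^ne^{n^{2/3}}$ for $n>N$. If $N$ is large, then $\gamma_n\le\frac{1+\theta}2\gamma_{n-1}$ for all $n>N$. Let
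$$G(w)=\exp\sum_{n\ge1}\frac{\gamma_nw^n}{n},\qquad F(w)=1-(1-w)G(w).$$
Then $G$ is holomorphic and zero-free in $|w|<1/\theta$. We have $F(0)=0$, $F(1)=1$ and
$$F'(w)=G(w)\sum_{n>N}(\gamma_{n-1}-\gamma_n)w^{n-1}.$$
The coefficients of $G$ are nonnegative and $G(0)=1$. So the coefficients $p_n$ of $F$ vanish for $n\le N$, and $np_n\ge\gamma_{n-1}-\gamma_n\ge\frac{1-\theta}2\gamma_n$ for $n>N$. ∎

#### 3.3.4 The exact identity

**Lemma 5.** *For large $N$ there are functions $h_n\ge0$, $n>N$, supported in $[-\kappa n,\kappa n]$, with $\int h_n=p_n$ and*

$$\sum_{n>N}\lambda(z)^{-n}\hat h_n(z)=1\qquad\text{for every real }z. \tag{3.6}$$

*For fixed $z$ and any $\beta>\theta$, the $n$-th term is $O(\beta^n)$.*

*Proof.* Take $N\ge16$ with $\kappa\lfloor\sqrt N\rfloor>1$. Call $m>N$ the predecessor of $n$ if $n=m+\lfloor\sqrt m\rfloor$. Each $n$ has at most one predecessor, and each $m>N$ is the predecessor of exactly one $n$. Such a pair satisfies $\sqrt n-\sqrt m\ge1/3$.

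For $n=N+1,N+2,\dots$ define

$$\Phi_n=p_n\lambda^n+\lambda^{n-m}E_m, \tag{3.7}$$

where $m$ is the predecessor of $n$. Here and below, terms containing $m$ are omitted if there is none. Inductively $E_m\in\mathcal A_\kappa$. By (T2) and (3.4), the second term of (3.7) lies in $\mathcal A_{\kappa(n-m+1)}$, so $\Phi_n\in\mathcal A_{\kappa n}$. Lemma 3 now defines $h_n$, $b_n$ and $E_n$, with $\Phi_n=\hat h_n+E_n$. Evaluation at $z=0$ gives $\int h_n=p_n$.

*Size of the errors.* By (3.4), $d(\Phi_n)\le\theta^n+\theta^{n-m}\|E_m\|$. With $C_1=3\ln(2C_0)$ we obtain by induction

$$\max(|b_n|,\|E_n\|)\le\theta^ne^{C_1\sqrt n}, \tag{3.8}$$

because $C_0(1+e^{C_1\sqrt m})\le2C_0e^{-C_1/3}e^{C_1\sqrt n}=e^{C_1\sqrt n}$.

*Positivity.* Write $h_n(y)=p_ng_{\kappa n}(|y|)+r_n(y)$. The correction $r_n$ vanishes for $|y|>2\kappa\sqrt n$, and there $h_n\ge0$ by Lemma 2.

By Fourier inversion and the Cauchy–Schwarz inequality, the density of $\lambda^{n-m}E_m$ is bounded by $\|\lambda^{n-m}\|\,\|E_m\|$. By (3.4), $\|\lambda^{n-m}\|\le1$. Hence
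$$|r_n(y)|\le C_2\,\theta^{n-\sqrt n}e^{C_1\sqrt n}.$$
For $|y|\le2\kappa\sqrt n$ and large $n$, Lemma 2 and (3.5) give
$$p_ng_{\kappa n}(|y|)\ge C_3\,n^{-3/2}\theta^ne^{n^{2/3}},\qquad C_3>0 .$$
The constants depend only on $\kappa$, and not on $N$. For large $N$ the second bound exceeds the first for all $n>N$. So $h_n\ge0$ everywhere.

*Summation.* By (3.7),
$$\lambda^{-n}\hat h_n=p_n+\lambda^{-m}E_m-\lambda^{-n}E_n .$$
For real $z\ne0$ we have $\lambda(z)\ge1$ and $|E_n(z)|\le e^{\kappa|z|}\|E_n\|/\sqrt{2|z|}$, while $E_n(0)=0$. By (3.5) and (3.8) all three terms on the right are $O(\beta^n)$. In the sum over $n$ each error appears once with each sign, and $\sum p_n=1$. ∎

### 3.4 Determination of the memory rate and of the spectra

We now prove Theorem 2. Let $(T,A)$ have the law $\Pr(T=n,\,A\in dy)=h_n(y)\,dy$. A state is a pair $(r,Y)\in\{1,2,\dots\}\times[-\kappa,\kappa]$, where $r$ counts the steps left in the block, including the present one.

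- If $r\ge2$, the next state is $(r-1,Y)$. We call this part of the kernel $Q$.
- If $r=1$, the next state is an independent copy of $(T,A/T)$. We call its law $\mu$.

The two halves of a cell draw their states independently from this kernel, given the state of the cell.

#### 3.4.1 The memory rate

Let $u_k$ be the probability that a block begins exactly $k$ steps after a given block begins. By (3.5), $\sum u_kw^k=1/[(1-w)G(w)]$. Since $G$ has no zeros in $|w|<1/\theta$, we have $u_k=u_\infty+O(\beta_1^k)$ for every $\beta_1>\theta$, where $u_\infty=1/G(1)=1/\langle T\rangle$. Decomposing at the last renewal gives

$$\mu P^k=\sum_{j=0}^ku_{k-j}\,\mu Q^j,\qquad \pi=u_\infty\sum_{j\ge0}\mu Q^j .$$

Fix $\theta<\beta_1<\beta<1$ and take $W(r,Y)=\beta^{-r}$. Then $\mu(W)<\infty$ and $\|\mu Q^j\|_W\le\beta^j\mu(W)$. Hence $\pi(W)<\infty$ and $\|\mu P^k-\pi\|_W\le C\beta^k$.

Let $x=(r,Y)$. If $n\ge r$, then $P^n(x,\cdot)=\mu P^{n-r}$, whose distance from $\pi$ is at most $C\beta^{n-r}=C\beta^nW(x)$. If $n<r$, the distance is at most $\beta^{n-r}+\pi(W)\le(1+\pi(W))\beta^nW(x)$. The steps are bounded, so (2.6) holds and $\rho\le\theta$. Equality follows from Theorem 1 and part b), which we prove next.

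#### 3.4.2 The Rényi dimensions and the structure functions

Fix a real $z$. By Lemma 5, $p_n(z)=\lambda^{-n}\hat h_n(z)$ is a probability law with exponential tails, and it is positive for all $n>N$. By (T3) its renewal sequence $u_l(z)$ has a positive limit. For $0\le k\le n$, Hölder's inequality gives

$$\lambda^{-k}\langle e^{zkA/T};\,T=n\rangle\le p_n(z)^{k/n}p_n^{1-k/n}\le C\beta^n. \tag{3.9}$$

Divide the first $n$ steps of the stationary chain into the rest of the initial block, a run of complete blocks, and an unfinished block. This yields

$$\lambda^{-n}\langle e^{zS_n}\rangle=\sum_{r+l+k=n}c_r\,u_l(z)\,c'_k+o(1),$$

where $r\ge1$, $l,k\ge0$, and
$$c_r=u_\infty\lambda^{-r}\langle e^{zrA/T};\,T\ge r\rangle,\qquad c'_k=\lambda^{-k}\langle e^{zkA/T};\,T>k\rangle .$$
The $o(1)$ term comes from initial blocks which last beyond step $n$. By (3.9) it is $O(\sum_{m>n}m\beta^m)$, and both $(c_r)$ and $(c'_k)$ are summable. By dominated convergence $\lambda^{-n}\langle e^{zS_n}\rangle$ has a finite positive limit. Together with (2.4) this proves b), and therefore a).

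#### 3.4.3 The spectrum of a single realization

We follow the usual branching argument [21,22].

*Upper bound.* Let $a_0-\Delta<a<a_0$ and $\bar q=f'(a)>0$. The number of cells of level $n$ with $a_I\le a$ is at most $2^{n\bar qa}Z_n(\bar q)$. By b) its mean is $O(2^{nf(a)})$. The case $a>a_0$ is symmetric. Markov's inequality and the Borel–Cantelli lemma give the upper bound in c). Applied where $f(a)<0$, they also give the last claim of c).

*Lower bound.* Let $a\in(a_-,a_+)$. Let $z$ correspond to $\bar q=f'(a)$, and put $y=\kappa(a_0-a)/\Delta$. Then $y=\kappa\varphi'(z)$ and $zy-\kappa\varphi(z)=(1-f(a))\ln2$.

Reweight the block law by $e^{zA}\lambda^{-T}$. The series (3.6) can be differentiated termwise, because $|A|\le\kappa T$ and the tails are exponential. This shows that the reweighted mean of $A$ is $y$ times that of $T$.

Start with a fresh block, and consider the event that a block ends at step $M$ with $|S_M/M-y|<\delta$. By (T3) and the law of large numbers, its reweighted probability has a positive limit as $M\to\infty$. Its true probability is therefore at least a constant times $2^{-M(1-f(a))}e^{-M|z|\delta}$.

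Call a cell *renewing* if $r=1$. Its offspring are the cells $M$ levels below it whose connecting branch realizes the event above. These cells are again renewing, so we obtain a Galton–Watson process with bounded offspring. Given $0<\epsilon<f(a)$, its mean exceeds $2^{M(f(a)-\epsilon)}$ if $\delta$ is small and $M$ is large. By (T4) it grows at least at this rate with positive probability.

Each subtree which branches off the leftmost branch contains a renewing cell. Taking the first one along the left edge of each subtree gives infinitely many independent copies of the process. Almost surely one of them grows at the required rate. The steps are bounded, so the initial segment and the last fewer than $M$ steps change $a_I$ by only $O(1/n)$. Taking $a$, $\epsilon$ and $\delta$ rational completes the proof of Theorem 2. ∎

If $a_->0$, the cascade also defines a continuous signal. Let $\Lambda_I$ be the tent function of height one on $I$, and put $U=\sum_I\delta U_I\Lambda_I$. By c) the series converges uniformly almost surely. The value of $U$ at the midpoint of $I$, minus the average of its two endpoint values, is exactly $\delta U_I$. These increments have the exponents $J(p)$ by b).

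### 3.5 Application to the sunspot index

Define the memory depth as $-1/\ln\rho$, measured in octaves. By Theorems 1 and 2 its least possible value is

$$n_q=\frac{1-q}{1-\ln2}\approx3.26\,(1-q). \tag{3.10}$$

Equivalently, the memory of a scale $L$ at a smaller scale $\ell$ decays at best as $(\ell/L)^{\gamma_q}$, where $\gamma_q=(\log_2e-1)/(1-q)$. Table 1 evaluates these formulas at $q=q_{sen}$.

| | Sunspot index | $V_1$ component | $V_{2-10}$ component |
|---|---|---|---|
| $q_{sen}$, from [3] | 0.368 ± 0.005 | 0.055 ± 0.009 | 0.407 ± 0.029 |
| least memory rate $\theta_q$ | 0.615 | 0.723 | 0.596 |
| least depth $n_q$ | 2.06 ± 0.02 | 3.08 ± 0.03 | 1.93 ± 0.09 |
| largest decay exponent $\gamma_q$ | 0.70 | 0.47 | 0.75 |

**Table 1:** *Memory required by an exact Tsallis spectrum, for the sunspot index and its SVD components.*

The experimental $J(p)$ in [3] exceeds the theoretical curve by a linear function of $p$. Adding a term $\alpha p$ to $J(p)$ only replaces $a_0$ by $a_0+3\alpha$. Both theorems therefore apply to the curve with the corrected slope, with the same $\theta_q$.

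## 4. Summary of the Cascade Analysis

- The Tsallis exponents cannot arise from independent steps or from a finite hidden Markov chain.
- Every Markov cascade with these exponents has memory rate at least $(2/e)^{1/(1-q)}$. Agreement at small positive orders already forces this.
- The bound is attained, for all parameter values, by a stationary cascade with bounded steps.
- This cascade has the Tsallis $D_{\bar q}$ and $J(p)$ at every real order in the ensemble mean. Almost every realization has the spectrum $f(a)$ on $(a_-,a_+)$.

## 5. Discussion and Theoretical Interpretation of the Results

The formulas fitted in [3] are now the exact spectra of a well defined process, although not of the independent cascade from which they were derived. The link between non-extensivity and correlations, which is qualitative in [3], becomes the sharp relation (3.10). The required memory decays as a power of the scale ratio, and its depth is proportional to $1-q$. As $q\to1$ at fixed $X$, the spectrum becomes the log-normal parabola and the depth vanishes, as it must, since that parabola comes from an independent cascade.

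The constant $\theta_q$ is the value of $\lambda(z)$ at its branch point $z=i$. Complex singularities of cumulant generating functions are familiar from the study of dynamical Lee–Yang zeros [23]. Here the same singularity determines both the obstruction in Theorem 1 and the size of the error absorbed in Lemma 5.

The results have three limits. First, they concern exact asymptotic exponents, and a finite record can be fitted approximately by models which Theorem 1 excludes. Table 1 thus states what the Tsallis description implies if it is exact, and it is not a new measurement. Second, $\rho$ measures the memory of the full state across scales, and a particular two-point correlation may decay faster. The theorems do not address $q_{stat}$, $q_{rel}$, or the transition from self-organized criticality to chaos proposed in [3]. Third, the blocks in our construction are long. It establishes the optimal rate, but we do not claim that it is the mechanism operating in the Sun.
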